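\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[Automorphisms of Lie algebras of germs]{Automorphisms of Lie algebras of germs of vector fields}
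\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the automorphisms of the Lie algebras of smooth, analytic and formal germs of vector fields vanishing at a point, solving a problem of Gl\"ockner and Neeb. Every automorphism is a change of coordinates, and so is every isomorphism between subalgebras of finite codimension. No continuity is assumed. In the smooth case we prove more: any isomorphism of Lie rings between subalgebras containing the flat germs comes from a diffeomorphism of punctured neighborhoods. The proof recovers functions from quadratic expressions in vector fields, and then stores the values of a function in the digits of a single real number.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\subsection{}

Germs of vector fields vanishing at a point are infinitesimal changes of local coordinates. On the line, for example, they are the expressions $f(x)\partial_x$ with $f(0)=0$, the bracket is
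\[[f\partial_x,g\partial_x]=(fg'-f'g)\partial_x,\]
and a new coordinate $y(x)$ gives the automorphism $f\mapsto f(y)/y'$. In $n$ variables one gets three Lie algebras $\mathfrak{gf}_n$, $\mathfrak{gh}_n$ and $\mathfrak{gs}_n$, according to whether the coefficients are formal series, holomorphic germs or smooth germs. The corresponding groups of coordinate changes $\mathrm{Gf}_n$, $\mathrm{Gh}_n$ and $\mathrm{Gs}_n$ are basic examples in infinite-dimensional Lie theory, see \cite{Ne}. Gl\"ockner and Neeb list the determination of the automorphism groups of these three Lie algebras as an open problem \cite[Problem 13.4.22]{GN}.

The global version of the question is classical. Shanks and Pursell \cite{SP} showed that an isomorphism between Lie algebras of compactly supported vector fields comes from a diffeomorphism, and Grabowski \cite{Gr} extended this to all vector fields on smooth, real analytic and Stein manifolds. These proofs recognize the points of the manifold as maximal ideals or as maximal subalgebras of finite codimension. Formal and analytic germs can be handled by commutative algebra. Automorphisms of Lie algebras of formal vector fields go back to Rudakov \cite{Ru1,Ru2}, and Hauser and M\"uller \cite{HM} recovered analytic germs from their Lie algebras of tangent vector fields. For transitive Lie rings of derivations, Skryabin \cite{Sk} reduced the description of isomorphisms to that of isomorphisms of the underlying commutative rings.

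Neither points nor Taylor series suffice for smooth germs. Such a germ has no value at any point other than the origin, and it is not determined by its jets at the origin. Indeed, the algebra of smooth germs of functions has endomorphisms that are not substitutions \cite{Re}. Passing to germs resembles passing from subsets of the integers to subsets modulo finite sets, or from a manifold to its \v{C}ech--Stone remainder. In those two situations the continuum hypothesis produces automorphisms that do not come from maps of the original space \cite{Rn,Vi}; the survey \cite{FGVV} describes many results of this kind.

We show that smooth germs of vector fields are rigid, with no additional set-theoretic axioms. The answer to the problem is
\[\Aut(\mathfrak{gs}_n)\cong\mathrm{Gs}_n,\qquad \Aut(\mathfrak{gh}_n)\cong\mathrm{Gh}_n,\qquad \Aut(\mathfrak{gf}_n)\cong\mathrm{Gf}_n\]
for every $n\geq1$, where $\Aut$ is the group of all Lie algebra automorphisms. The main new case is the first one.

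Section \ref{sect:background} contains the algebraic part of the argument, which is common to all three settings. We write multiplication by the square of a function as a sum of Casimir operators and show that an isomorphism carries it to multiplication by a function (Proposition \ref{prop:scalar}).

In Section \ref{sect:analytic} we deduce the result for formal and analytic germs (Theorem \ref{thm:analytic}). This short section is close to the algebraic work quoted above and serves as a model for the smooth case.

Section \ref{sect:smooth} deals with smooth germs. We consider any two Lie algebras of smooth germs containing all flat vector fields, and any additive bijection between them preserving the bracket. It induces an automorphism of the ring of germs of smooth functions on the punctured space. We prove that this automorphism preserves inequalities, fixes constants and commutes with the exponential function. All values of a given function at rational points can be described by inequalities involving exponentials and one real constant, and this forces the automorphism to be a substitution (Theorem \ref{thm:main}). For subalgebras of finite codimension the substitution is smooth at the origin (Theorem \ref{thm:smooth}). We end with the Lie algebra of flat vector fields, whose automorphism group turns out to be strictly larger than $\mathrm{Gs}_n$.

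\section{Germs of vector fields}
\label{sect:background}

\subsection{Lie algebras of germs}

\subsubsection{}

Fix $n\geq 1$ and let $\K$ be $\R$ or $\C$. Throughout, $\cO$ is one of the following local $\K$-algebras in the variables $x_1,\dots,x_n$:
\begin{itemize}
\item The algebra of formal power series.

\item The algebra of convergent power series.

\item The algebra of germs at $0\in\R^n$ of real $C^\infty$ functions. In this case $\K=\R$.
\end{itemize}

In all cases $\cO$ is reduced, its maximal ideal $\fm$ is generated by the $x_i$, and $\fm^N$ has finite codimension. In the first two cases $\cO$ is a noetherian unique factorization domain. We put $\rho=\sum_i x_i^2$.

Let $\cV=\bigoplus_i\cO\partial_i$ be the Lie algebra of vector fields. The Lie algebras $\mathfrak{gf}_n$, $\mathfrak{gh}_n$ and $\mathfrak{gs}_n$ are the subalgebras $\fm\cV$ in the formal, complex convergent and smooth cases.

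\begin{defn}
A \textit{change of coordinates} is a tuple $y=(y_1,\dots,y_n)\in\fm^{\oplus n}$ whose Jacobian matrix at the origin is invertible.
\end{defn}

Changes of coordinates form a group $G$ under composition. The pullback $y^*X$ of a vector field is defined by
\[(y^*X)(y_i)=X(x_i)\circ y,\qquad i=1,\dots,n.\]
It satisfies $y^*(fX)=(f\circ y)\,y^*X$, and $y\mapsto (y^{-1})^*$ is a homomorphism from $G$ to $\Aut(\fm^N\cV)$ for every $N\geq0$.

\subsubsection{}

By a differential operator on $\cV\cong\cO^{\oplus n}$ we mean a finite sum $\sum_\mu A_\mu\partial^\mu$, where the $A_\mu$ are $n\times n$ matrices over $\cO$. We identify a vector field $X$ with the linear form $\sum_i X(x_i)\xi_i\in\cO[\xi_1,\dots,\xi_n]$. Then $\ad X$ is a differential operator of order at most one, and its first-order symbol is the scalar matrix $X$.

Let $u\in\cO$ be a non-zero-divisor. A differential operator $D$ vanishing on $u\cV$ is zero. Indeed, $D\circ u$ kills all polynomial vector fields, so its coefficients vanish, while its leading symbol is $u$ times that of $D$.

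\subsection{Casimir operators}

\subsubsection{}

For three vector fields put
\[\Omega[X_0,X_1,X_2]=\ad X_2\,\ad X_0-2(\ad X_1)^2+\ad X_0\,\ad X_2.\]
This is a differential operator of order at most two whose second-order symbol is the scalar $2(X_0X_2-X_1^2)$. For $X\in\cV$ and $f\in\cO$ we write
\[\Omega(X,f)=\Omega[X,fX,f^2X].\]
When $X=\partial_x$ and $f=x$ this is the Casimir operator of $\mathfrak{sl}_2$. Quadratic expressions of this type appear under the name of differentiators in the work of Billig and Futorny \cite{BF}.

\begin{lm}
For every vector field $Y$ we have
\[\Omega(X,f)Y=-4X(f)Y(f)X.\]
\label{lm:casimir}
\end{lm}
\begin{proof}
Let $Z=[X,Y]$. For any functions $a,b$ the Leibniz rule gives
\begin{multline*}
[aX,[bX,Y]]=ab[X,Z]+aX(b)Z\\
+\big(X(a)Y(b)-aX(Y(b))-bZ(a)\big)X.
\end{multline*}
Add these expressions for $(a,b)=(f^2,1),(f,f),(1,f^2)$ with coefficients $1,-2,1$. The multiples of $[X,Z]$ and of $Z$ cancel. The three contributions to the coefficient of $X$ are
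\begin{gather*}
-2fZ(f),\qquad -2X(f)Y(f)+2fX(Y(f))+2fZ(f),\\
-2X(f)Y(f)-2fX(Y(f)),
\end{gather*}
and their sum is $-4X(f)Y(f)$.
\end{proof}

The same computation applies to smooth vector fields on an open set, and to vector fields over the fraction field of $\cO$ when $\cO$ is a domain. We will use two immediate consequences:
\begin{align}
\Omega(X,f)^2&=-4\,\Omega(X(f)X,f),\label{eq:square}\\
\sum_{i=1}^n\Omega(w\partial_i,x_i)Y&=-4w^2Y,\qquad w\in\cO.\label{eq:sum}
\end{align}

\subsubsection{}

As a first application we describe subalgebras of finite codimension.

\begin{lm}
A subalgebra $\fa\subset\cV$ of finite codimension contains $\fm^N\cV$ for some $N$.
\label{lm:open}
\end{lm}
\begin{proof}
The kernel $\fa_1$ of the action of $\fa$ on $\cV/\fa$ has finite codimension in $\cV$. Hence the space $W$ of all $w\in\cO$ such that
\[w\partial_i,\ x_iw\partial_i,\ x_i^2w\partial_i\in\fa_1,\qquad i=1,\dots,n,\]
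has finite codimension in $\cO$. By \eqref{eq:sum}, for $w\in W$ we have $w^2\cV\subset[\fa_1,[\fa_1,\cV]]\subset\fa$. For each $j$ the space $W$ contains a nonzero polynomial in $x_j$, which is a power of $x_j$ times a unit. So the ideal generated by the squares of elements of $W$ contains a power of $\fm$.
\end{proof}

\subsection{Recovering functions}

\subsubsection{}

An \textit{isomorphism of Lie rings} is an additive bijection preserving the bracket. Between subalgebras of $\cV$ such a map is automatically $\Q$-linear.

\begin{prop}
Let $\varphi\colon\fa\rightarrow\fb$ be an isomorphism of Lie rings between subalgebras of $\cV$, and let $I\subset\cO$ be an ideal with $I\cV\subset\fa$. Suppose that there are non-zero-divisors $u,v\in\cO$ such that
\[u\cV\subset\fb,\qquad v\partial_1,\dots,v\partial_n\in\varphi(I\cV).\]
Then for any $w,w'\in I$ there is $a\in\cO$ such that
\[\varphi(ww'Y)=a\,\varphi(Y)\quad\text{for all }Y\in\fa.\]
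\label{prop:scalar}
\end{prop}
\begin{proof}
Take a nonzero $X\in I\cV$ and $f\in\cO$. Put $X_j=\varphi(f^jX)$ and $D=\Omega[X_0,X_1,X_2]$. On $\fb$ we have $D=\varphi\,\Omega(X,f)\,\varphi^{-1}$. By \eqref{eq:square}, the operator $D^2$ agrees on $\fb$ with a differential operator of order at most two. Since $u\cV\subset\fb$, the two operators are equal. Thus the fourth-order symbol $4(X_0X_2-X_1^2)^2$ of $D^2$ vanishes. The ring $\cO[\xi]$ is reduced, so
\begin{equation}
X_0X_2=X_1^2.
\label{eq:conic}
\end{equation}

We claim that $X_0\wedge X_1=0$ and that $D$ has order zero. Suppose first that $\cO$ is a domain. Over its fraction field the nonzero linear form $X_0$ divides $X_1^2$, so $X_1=gX_0$ and $X_2=g^2X_0$ for some fraction $g$. Then $D=\Omega(X_0,g)$, which has order zero by Lemma \ref{lm:casimir}.

In the smooth case choose representatives satisfying \eqref{eq:conic} on a ball. On the open set where $X_0\neq0$ the same argument applies, with a smooth function $g$. Where $X_0$ vanishes, so does $X_1$; hence $D=0$ on the interior of the zero set of $X_0$. The union of these two open sets is dense, and the claim follows by continuity.

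Now let $w\in I$. By the claim and \eqref{eq:sum} there is a matrix $P$ over $\cO$ such that $\varphi(w^2Y)=P\varphi(Y)$ for all $Y\in\fa$. For $Y\in I\cV$, the claim applied to $X=Y$ and $f=w^2$ gives
\[\varphi(Y)\wedge P\varphi(Y)=0.\]
Taking $\varphi(Y)=v\partial_i$ shows that $P$ is diagonal. Taking $\varphi(Y)=v(\partial_i+\partial_j)$ shows that it is scalar. This settles the case $w=w'$, and the general case follows from $4ww'=(w+w')^2-(w-w')^2$.
\end{proof}

\section{Formal and analytic germs}
\label{sect:analytic}

\subsection{The induced automorphism}

\subsubsection{}
\label{sect:polynomial}

Let $\varphi\colon\fa\rightarrow\fb$ be a $\K$-linear isomorphism between subalgebras of finite codimension in $\cV$. By Lemma \ref{lm:open} both contain $I\cV$, where $I=\fm^N$ for some $N$. The subspace $\varphi(I\cV)$ has finite codimension in $\cV$, so there is a nonzero polynomial $v$ in $\rho$ with $v\partial_i\in\varphi(I\cV)$ for all $i$. This is valid for all three choices of $\cO$.

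\subsubsection{}

For the rest of this section $\cO$ consists of formal or convergent series. Fix a nonzero $w\in I$. By Proposition \ref{prop:scalar}, for each $f\in\cO$ there is $a(f)\in\cO$ with $\varphi(w^2fY)=a(f)\varphi(Y)$ for all $Y\in\fa$. Since $\varphi$ is injective, $a(1)\neq0$. Put $\alpha(f)=a(f)/a(1)$. For $Y\in I\cV$ we have $a(1)\varphi(fY)=a(f)\varphi(Y)$, that is,
\begin{equation}
\varphi(fY)=\alpha(f)\varphi(Y).
\label{eq:module}
\end{equation}

It follows that $\alpha$ is a $\K$-algebra homomorphism from $\cO$ to its fraction field. Taking $\varphi(Y)=v\partial_1$ in \eqref{eq:module} we find that $\alpha(f)^jv\in\cO$ for all $j\geq0$. Unique factorization gives $\alpha(f)\in\cO$.

The same construction applied to $\varphi^{-1}$ gives an endomorphism $\beta$ of $\cO$. There is a nonzero $Y\in I\cV$ with $\varphi(Y)\in I\cV$, and for it $fY=\beta(\alpha(f))Y$. So $\beta\alpha$ is the identity, and by symmetry $\alpha$ is an automorphism of $\cO$.

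\subsection{Geometric description}

\subsubsection{}

It remains to read off the change of coordinates from $\alpha$.

\begin{thm}
In the formal and convergent cases, every $\K$-linear isomorphism $\varphi\colon\fa\rightarrow\fb$ between subalgebras of finite codimension in $\cV$ is the pullback by a unique change of coordinates.
\label{thm:analytic}
\end{thm}
\begin{proof}
The elements $y_i=\alpha(x_i)$ generate $\fm$, so $y$ is a change of coordinates. The maps $\alpha$ and $f\mapsto f\circ y$ agree on polynomials and preserve all powers of $\fm$. Since $\bigcap_k\fm^k=0$, they coincide.

Let $X\in\fa$ and choose a nonzero $Y\in\fm I\cV$, so that $[X,Y]\in I\cV$. Apply $\varphi$ to the identity
\begin{equation}
[X,fY]=f[X,Y]+X(f)Y.
\label{eq:leibniz}
\end{equation}
Using \eqref{eq:module} and cancelling $\varphi(Y)$ we obtain $\varphi(X)(\alpha(f))=\alpha(X(f))$. For $f=x_i$ this says that $\varphi(X)=y^*X$. Uniqueness follows from $y^*(x_iY)=y_i\,y^*Y$.
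\end{proof}

\section{Smooth germs}
\label{sect:smooth}

\subsection{Flat germs}

\subsubsection{}

From now on $\cO$ is the algebra of smooth germs. Let $\cS=\bigcap_k\fm^k$ be the ideal of flat germs. The flat vector fields form an ideal $\ff=\cS\cV$ of $\cV$.

Let $\cC\supset\cO$ be the ring of germs at the origin of real smooth functions defined on punctured neighborhoods of the origin, with no growth condition. An equation or an inequality between elements of $\cC$ is required to hold on some punctured ball. For instance, the flat germ
\[v=\exp(-1/\rho)\]
satisfies $v>0$. An element of $\cC$ is positive if and only if it is the square of a unit.

A non-zero-divisor of $\cC$ has a nowhere dense zero set in a sufficiently small punctured ball. Otherwise it would vanish on a sequence of disjoint closed balls converging to the origin, and a sum of bump functions on these balls would annihilate it.

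\begin{defn}
The ring of \textit{multipliers} is $\cM=\{f\in\cC\mid f\cS\subset\cS\}$.
\end{defn}

The ring $\cM$ contains $\cO$ and is stable under the $\partial_i$. It contains every element of $\cC$ each of whose derivatives, including the one of order zero, is bounded by a power of $1/|x|$. In particular, $1/\rho\in\cM$.

\subsubsection{}

Put $s=-\log|x|$. Fix a smooth function $\chi$ on $\R$ of period $2$ which equals $1$ on $[-\frac13,\frac13]$ and $0$ on $[\frac23,\frac43]$. The germs
\[\eta_0=\chi(s),\qquad\eta_1=1-\chi(s)\]
are multipliers. The function $\eta_j$ vanishes unless $|s-2k-j|<\frac23$ for some integer $k$.

\begin{lm}
Let $f\in\cC$ and $j\in\{0,1\}$. There is a flat germ $c>0$ such that $cf$ is flat and $\eta_j\,dc=0$.
\label{lm:stairs}
\end{lm}
\begin{proof}
Choose a smooth function $\psi\geq0$ on $\R$, supported in $[-\frac43,\frac43]$ and equal to $1$ on $[-1,1]$. Let $\psi_k=\psi(s-2k-j)$. For $k\geq k_0$ the support of $\psi_k$ is a compact shell in the domain of a fixed representative of $f$. Choose $\epsilon_k>0$ so that the $C^k$-norms of $\epsilon_k\psi_k$ and $\epsilon_k\psi_kf$ are at most $2^{-k}$, and put
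\[c=\sum_{k\geq k_0}\epsilon_k\psi_k.\]
The series for $c$ and $cf$ converge in $C^\infty(\R^n)$ and each term vanishes near the origin, so both sums are flat. Clearly $c>0$. Finally, $c=\epsilon_k$ on the shell $|s-2k-j|<\frac23$.
\end{proof}

In particular, $\cC$ is the localization of $\cM$ at its positive elements. It also follows that an element of $\cC$ which annihilates no nonzero element of $\ff$ is a non-zero-divisor of $\cC$.

\subsubsection{}

Until Theorem \ref{thm:main} we fix subalgebras $\fa,\fb\subset\cV$ containing $\ff$ and an isomorphism of Lie rings $\varphi\colon\fa\rightarrow\fb$. Everything proved for $\varphi$ applies to $\varphi^{-1}$ as well.

\begin{lm}
We have $\varphi(\ff)=\ff$.
\label{lm:flat}
\end{lm}
\begin{proof}
It suffices to show that $\ff$ is the sum of those ideals of the Lie ring $\fa$ whose centralizer in $\fa$ is nonzero.

Let $J$ be an ideal centralized by $Y\neq0$, and let $X\in J$. By \eqref{eq:sum}, $4w^2X\in J$ for every flat $w$. Taking $w=v$ and $w=(1+x_i)v$ we get $[Y,v^2X]=0$ and
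\[0=[Y,(1+x_i)^2v^2X]=2(1+x_i)v^2Y(x_i)X.\]
So near the origin $X$ vanishes on the open set where $Y\neq0$. This set accumulates at the origin, hence $X$ is flat.

Conversely, let $U_j$ be the interior of the zero set of $\eta_j$, and let $J_j$ consist of the flat vector fields which vanish on $U_j$ near the origin. This is an ideal of $\fa$. It is centralized by the flat vector fields whose support away from the origin lies in $U_j$, and there are nonzero germs of this kind. Since $X=\eta_0X+\eta_1X$, we have $\ff=J_0+J_1$.
\end{proof}

\begin{prop}
There is a ring automorphism $\alpha$ of $\cM$ such that for all $f\in\cM$
\begin{align}
\varphi(fY)&=\alpha(f)\varphi(Y),&&Y\in\ff,\label{eq:smoothmodule}\\
\varphi(X)(\alpha(f))&=\alpha(X(f)),&&X\in\fa.\label{eq:derivation}
\end{align}
If $f\in\cM$ is positive, then $\alpha(f)$ is a non-zero-divisor of $\cC$.
\label{prop:multipliers}
\end{prop}
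\begin{proof}
By Lemma \ref{lm:flat} we may apply Proposition \ref{prop:scalar} with $I=\cS$ and $u=v$. For $f\in\cM$ both $v$ and $vf$ are flat, so there is $a(f)\in\cO$ with $\varphi(v^2fY)=a(f)\varphi(Y)$. Hence
\[a(1)\varphi(fY)=a(f)\varphi(Y),\qquad Y\in\ff.\]
Multiplication by $v^2$ is injective on $\ff$, so the same holds for $a(1)$. Thus $a(1)$ is a non-zero-divisor of $\cC$.

Take $Y_0=\varphi^{-1}(v\partial_1)$. Since $v$ is a unit of $\cC$, the displayed equation for $Y=Y_0$ shows that $a(f)=a(1)\alpha(f)$ for some $\alpha(f)\in\cC$. Cancelling $a(1)$ gives \eqref{eq:smoothmodule}. As $\varphi(\ff)=\ff$, this equation shows that $\alpha(f)\in\cM$ and that $\alpha$ is a ring homomorphism. Its inverse is the homomorphism attached to $\varphi^{-1}$.

To get \eqref{eq:derivation}, apply $\varphi$ to \eqref{eq:leibniz} with $Y=Y_0$. Finally, if $f>0$, then multiplication by $f$ is injective on $\ff$, and by \eqref{eq:smoothmodule} so is multiplication by $\alpha(f)$.
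\end{proof}

\subsection{Inequalities and exponentials}

\subsubsection{}

To extend $\alpha$ to $\cC$ we must distinguish a function that is very small from a function that has zeros. The locally constant pieces provided by Lemma \ref{lm:stairs} do this.

\begin{prop}
If $f\in\cM$ and $f>0$, then $\alpha(f)>0$.
\label{prop:positive}
\end{prop}
\begin{proof}
We first show that $\alpha(f)\geq0$. Choose a flat $c>0$ such that $c\sqrt f$ is flat. Then
\[\alpha(f)\alpha(c)^2=\alpha(c\sqrt f)^2\geq0.\]
The zero set of $\alpha(c)$ is nowhere dense near the origin, so $\alpha(f)\geq0$ by continuity.

Now fix $j\in\{0,1\}$ and apply Lemma \ref{lm:stairs} to $1/f$. We get a flat germ $c$ with $0<c<f$ and $\eta_j\,dc=0$. By the first part, $\alpha(f)\geq\alpha(c)\geq0$. We have $\eta_jX(c)=0$ for each of the fields $X=\varphi^{-1}(v\partial_i)$, so \eqref{eq:derivation} gives
\[\alpha(\eta_j)\,d\alpha(c)=0.\]
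Thus, in a small punctured ball, $\alpha(c)$ is locally constant on the open set where $\alpha(\eta_j)\neq0$. Its zero set is nowhere dense, so it has no zeros in this open set. Therefore $\alpha(f)>0$ there. Since $\alpha(\eta_0)+\alpha(\eta_1)=1$, the two open sets obtained for $j=0,1$ cover a punctured ball.
\end{proof}

The proposition holds for $\alpha^{-1}$ too, so $\alpha$ extends to an automorphism of the localization $\cC$. We denote it by the same letter. It preserves strict inequalities, and by the quotient rule \eqref{eq:derivation} holds for all $f\in\cC$.

This automorphism is $\R$-linear. Indeed, for $\lambda\in\R$ equation \eqref{eq:derivation} gives $d\alpha(\lambda)=0$, so $\alpha(\lambda)$ is constant on each component of a punctured ball. If $q<\lambda<q'$ with $q,q'\in\Q$, then $q<\alpha(\lambda)<q'$. Hence $\alpha(\lambda)=\lambda$.

\subsubsection{}

Extend $\alpha$ by $\C$-linearity to the ring $\cC_\C$ of complex-valued germs.

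\begin{prop}
For every $f\in\cC_\C$ we have $\alpha(\exp f)=\exp\alpha(f)$. In particular, $\alpha$ commutes with sine and cosine.
\label{prop:exp}
\end{prop}
\begin{proof}
Writing $f=\eta_0f+\eta_1f$, we may assume that $f\in\eta_j\cC_\C$ for some $j$. Put
\[g=\alpha(\exp f)\exp(-\alpha(f)).\]
By \eqref{eq:derivation}, $g$ is annihilated by all the fields $v\partial_i$. So it is constant on each component of a punctured ball. There is one component if $n\geq2$, and there are two if $n=1$.

Both $f$ and $\exp f-1$ are divisible by $\eta_j$. Hence both $\alpha(f)$ and $\alpha(\exp f)-1$ are divisible by $\alpha(\eta_j)$, and $g=1$ at all zeros of $\alpha(\eta_j)$ close to the origin.

It remains to see that these zeros accumulate at the origin within each component. If they did not, the characteristic function $\epsilon$ of some component would lie in $\alpha(\eta_j)\cC$. Then $\alpha^{-1}(\epsilon)$ would be a nonzero idempotent in $\eta_j\cC$. This is impossible, since such an idempotent equals $1$ on a component, while $\eta_j$ vanishes on arbitrarily small spheres.
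\end{proof}

\subsection{Geometric description}

\subsubsection{}

Put $y_i=\alpha(x_i)\in\cC$. For every real $\epsilon>0$ we have $0<\rho<\epsilon$, and therefore $0<\sum_iy_i^2<\epsilon$. So $y$ maps a punctured ball to $\R^n\setminus\{0\}$ and tends to $0$ at the origin. In particular, $f\circ y\in\cC$ is defined for every $f\in\cC$. By \eqref{eq:derivation},
\[\varphi(v\partial_i)(y_j)=\alpha(v)\delta_{ij}.\]
Since $\alpha(v)>0$, the map $y$ is a local diffeomorphism on a punctured ball.

\subsubsection{}

We want to prove that $\alpha(f)=f\circ y$. So far we know this only for functions built from the coordinates and real constants by means of ring operations, inverses and exponentials. The next lemma says that one real constant can hold countably many pieces of data in a form accessible to these operations. This is an old device; see \cite{Bo} for a related use of real parameters in universal formulae. We write $\|t\|$ for the distance from $t\in\R$ to the nearest integer.

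Fix a polynomial $\Pi$ with integer coefficients defining an injective map $\Z^{n+2}\rightarrow\Z_{\geq0}$. It can be obtained by composing the injections
\[\Z\rightarrow\Z_{\geq0},\quad a\mapsto2a^2+a,\qquad\Z_{\geq0}^2\rightarrow\Z_{\geq0},\quad(a,b)\mapsto(a+b)^2+a.\]

\begin{lm}
For every function $\gamma\colon\Z^{n+2}\rightarrow\R$ there is $\theta\in\R$ such that
\[\big\|10^{\Pi(z)}\theta-\gamma(z)\big\|\leq\tfrac1{10}\quad\text{for all }z\in\Z^{n+2}.\]
\label{lm:digits}
\end{lm}
\begin{proof}
For $l=\Pi(z)$ let $d_l\in\{0,\dots,9\}$ be such that the fractional part of $\gamma(z)$ lies in $[\frac{d_l}{10},\frac{d_l+1}{10})$. For all other $l\geq0$ let $d_l=0$. Put $\theta=\sum_ld_l10^{-l-1}$. Then $10^l\theta$ lies in $[\frac{d_l}{10},\frac{d_l+1}{10}]$ modulo $\Z$.
\end{proof}

\begin{prop}
We have $\alpha(f)=f\circ y$ for all $f\in\cC$.
\label{prop:substitution}
\end{prop}
\begin{proof}
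By Lemma \ref{lm:stairs} we may assume that $f$ is flat. Choose a representative of $f$ on a punctured ball $B$. For $p\in\Z^n$ and $q,k\in\Z$ put
\[\gamma(p,q,k)=\begin{cases}kf(p/q)&\text{if }q>0\text{ and }p/q\in B,\\0&\text{otherwise,}\end{cases}\]
and let $\theta$ be given by Lemma \ref{lm:digits}.

Suppose that the germ $\delta=\alpha(f)-f\circ y$ is nonzero. Since $-\frac12<f<\frac12$, the same bounds hold for $\alpha(f)$ and $f\circ y$, so $|\delta|<1$. The set where $\delta\neq0$ is open and accumulates at the origin, and $y$ is a local diffeomorphism. We can therefore choose distinct points $b_l\rightarrow0$ with
\[y(b_l)\in B\cap\Q^n,\qquad\delta(b_l)\notin\Z.\]
Choose positive integers $q_l$ and $k_l$ such that
\begin{equation}
q_l\,y(b_l)\in\Z^n,\qquad\|k_l\,\delta(b_l)\|\geq\tfrac14.
\label{eq:choice}
\end{equation}
A suitable power of $2$ will do for $k_l$. The points $b_l$ form a closed discrete subset of the punctured space, so there are $Q',K'\in\cC$ with
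\[Q'>0,\qquad Q'(b_l)=q_l,\qquad K'(b_l)=k_l.\]

Put $Q=\alpha^{-1}(Q')>0$ and $K=\alpha^{-1}(K')$. Consider the tuple $z=(Qx_1,\dots,Qx_n,Q,K)$ of elements of $\cC$ and the germs
\[H=\sum_{i=1}^{n+2}\sin^2(\pi z_i),\qquad F=\cos\big(2\pi(10^{\Pi(z)}\theta-Kf)\big)-\cos\tfrac\pi4.\]
At a zero $x$ of $H$ close to the origin, $z(x)$ is an integer vector and $\gamma(z(x))=K(x)f(x)$. Since $\frac1{10}<\frac18$, the choice of $\theta$ gives $F(x)>0$. It follows that there is $T\in\cC$ with
\[F+TH>0.\]
Indeed, near each point of a small punctured ball a constant $T$ works, and these constants can be glued by a partition of unity.

Apply $\alpha$ to this inequality. We get $\alpha(F)+\alpha(T)\alpha(H)>0$. Since $\alpha$ fixes the real constants and commutes with exponentials,
\begin{align*}
\alpha(H)&=\sum_{i=1}^{n+2}\sin^2(\pi z'_i),\\
\alpha(F)&=\cos\big(2\pi(10^{\Pi(z')}\theta-K'\alpha(f))\big)-\cos\tfrac\pi4,
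\end{align*}
where $z'=(Q'y_1,\dots,Q'y_n,Q',K')$. The vector $z'(b_l)$ is integral. So for large $l$ the function $\alpha(H)$ vanishes at $b_l$, and $\alpha(F)$ is positive there. This means that
\[\big\|10^{\Pi(z'(b_l))}\theta-k_l\,\alpha(f)(b_l)\big\|<\tfrac18.\]
On the other hand, $\gamma(z'(b_l))=k_lf(y(b_l))$, and so
\[\big\|10^{\Pi(z'(b_l))}\theta-k_l\,f(y(b_l))\big\|\leq\tfrac1{10}.\]
Hence $\|k_l\,\delta(b_l)\|<\frac18+\frac1{10}<\frac14$, which contradicts \eqref{eq:choice}.
\end{proof}

\begin{rem}
Infinitely many inequalities between germs need not hold on a common punctured ball. The constant $\theta$ replaces infinitely many conditions on $f$ by the single inequality $F+TH>0$. The surjectivity of $\alpha$ allows us to prescribe the auxiliary functions $Q'$ and $K'$ on the target side.
\end{rem}

\subsubsection{}

We can now describe $\varphi$.

\begin{defn}
A \textit{punctured change of coordinates} is a germ of a homeomorphism $(\R^n,0)\rightarrow(\R^n,0)$ which is a diffeomorphism away from the origin.
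\end{defn}

The pullback by such a germ is defined on vector fields with coefficients in $\cC$.

\begin{thm}
Let $\fa$ and $\fb$ be Lie algebras of smooth germs of vector fields at $0\in\R^n$ containing all flat germs. Then every isomorphism of Lie rings $\varphi\colon\fa\rightarrow\fb$ is the pullback by a unique punctured change of coordinates. In particular, it is $\R$-linear.
\label{thm:main}
\end{thm}
\begin{proof}
By Proposition \ref{prop:substitution} for $\varphi$ and for $\varphi^{-1}$, we have $\alpha(f)=f\circ y$ and $\alpha^{-1}(f)=f\circ\tilde y$ for all $f\in\cC$. Here $y$ and $\tilde y$ are smooth on a punctured ball, avoid $0$, and tend to $0$ at the origin. Applying $\alpha\alpha^{-1}$ and $\alpha^{-1}\alpha$ to the coordinates shows that $\tilde y\circ y$ and $y\circ\tilde y$ are identity germs. So $y$ is a punctured change of coordinates.

For $X\in\fa$, equation \eqref{eq:derivation} with $f=x_i$ reads $\varphi(X)(y_i)=X(x_i)\circ y$. Thus $\varphi(X)=y^*X$. Finally, $y$ is determined by $\varphi$, because $\varphi(x_iY_0)=y_iv\partial_1$ for $Y_0=\varphi^{-1}(v\partial_1)$.
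\end{proof}

\subsection{Behavior at the origin}

\subsubsection{}

Subalgebras of finite codimension contain enough non-flat vector fields to control $y$ at the origin.

\begin{thm}
In the smooth case, every isomorphism of Lie rings $\varphi\colon\fa\rightarrow\fb$ between subalgebras of finite codimension in $\cV$ is the pullback by a unique smooth change of coordinates.
\label{thm:smooth}
\end{thm}
\begin{proof}
By Lemma \ref{lm:open} both subalgebras contain $\fm^N\cV\supset\ff$ for some $N$. By Theorem \ref{thm:main}, $\varphi=y^*$ for a unique punctured change of coordinates $y$, and $\varphi$ is $\R$-linear. As in \ref{sect:polynomial}, there is $Y\in\fm^N\cV$ such that $\varphi(Y)=P(\rho)\partial_1$ for a nonzero polynomial $P$. The germ $P(\rho)$ is $\rho^k$ times a unit of $\cO$, for some $k\geq0$.

Fix $i$. Since $\varphi(x_i^jY)=y_i^jP(\rho)\partial_1$ belongs to $\cV$, the germs $g_j=\rho^ky_i^j$ belong to $\cO$ for all $j\geq1$. They satisfy $g_1^j=\rho^{k(j-1)}g_j$. Denoting Taylor series by a hat, we obtain
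\[\rho^k\big(\hat g_1/\rho^k\big)^j=\hat g_j\in\R[\![x_1,\dots,x_n]\!]\quad\text{for all }j\geq1.\]
By unique factorization $\hat g_1/\rho^k$ is a formal power series. By Borel's theorem it is the Taylor series of some $h\in\cO$. The germ $g_1-\rho^kh$ is flat, hence so is its quotient $y_i-h$ by $\rho^k$. Therefore $y_i\in\cO$.

The same argument applies to $y^{-1}$, so $y$ is a germ of a diffeomorphism.
\end{proof}

Every change of coordinates preserves $\fm^N\cV$. Combining Theorems \ref{thm:analytic} and \ref{thm:smooth} we arrive at the solution of \cite[Problem 13.4.22]{GN}, which is the case $N=1$ of the following statement.

\begin{cor}
For formal, convergent and smooth germs, and for all $n\geq1$ and $N\geq0$, the natural homomorphism
\[G\longrightarrow\Aut(\fm^N\cV)\]
from the group of changes of coordinates to the group of $\K$-linear Lie algebra automorphisms is an isomorphism.
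\end{cor}

\subsubsection{Example}

For the Lie algebra $\ff=\bigcap_N\fm^N\cV$ the answer is different. The inversion $x\mapsto x/\rho$ identifies flat germs with germs at infinity of Schwartz functions. By the classical description of multipliers of the Schwartz space \cite[Chapter VII, \S5]{Sc}, the ring $\cM$ consists exactly of the germs each of whose derivatives is bounded by a power of $1/|x|$.

Call a punctured change of coordinates $y$ \textit{tempered} if $\cM$ contains the components of $y$ and of the inverse map $y^{-1}$, as well as the functions $1/|y|^2$ and $1/|y^{-1}|^2$.

\begin{cor}
The automorphisms of the Lie ring $\ff$ are exactly the pullbacks by tempered punctured changes of coordinates.
\end{cor}
\begin{proof}
An automorphism of $\ff$ is a pullback $y^*$ by Theorem \ref{thm:main}. By Propositions \ref{prop:multipliers} and \ref{prop:substitution}, composition with $y$ and with $y^{-1}$ preserves $\cM$. Since $x_i$ and $1/\rho$ are multipliers, $y$ is tempered.

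Conversely, let $y$ be tempered. The bound on $1/|y^{-1}|^2$ gives $|y(x)|\leq|x|^\epsilon$ near the origin for some $\epsilon>0$. By the chain rule, composition with $y$ then preserves flat germs. For $X\in\ff$ the components of $y^*X$ are $X((y^{-1})_i)\circ y$, so they are flat. The same holds with $y$ and $y^{-1}$ interchanged.
\end{proof}

For instance, $y(x)=|x|^{a-1}x$ is tempered for every $a>0$, and it is a germ of a diffeomorphism only for $a=1$. The pullback by $y$ multiplies the Euler field $E=\sum_ix_i\partial_i$ by $1/a$, so it is also an automorphism of $\ff+\R E$. Thus the punctured changes of coordinates in Theorem \ref{thm:main} cannot be replaced by smooth ones.

\end{document}
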